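\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{factA}{Fact A1}
\newtheorem*{theoremA}{Theorem A2}
\newtheorem*{theoremB}{Theorem A3}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Av}{Av}

\title[Occurrences of an arbitrary pattern]{Restricted permutations with a
prescribed number of occurrences of an arbitrary pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 05A15, 05A16}
\keywords{Pattern occurrences, Dyck paths, noncrossing chords, asymptotic
enumeration}

\begin{document}

\begin{abstract}
Let $\tau$ be any $132$-avoiding pattern of length at least two. We prove that,
for every $r\ge1$, the number of $132$-avoiding permutations of
$\{1,\dots,n\}$ with exactly $r$ occurrences of $\tau$ is asymptotic to
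$C_rn^{d_r}\rho^{-n}$, where $\rho$ does not depend on $r$, and we determine
$\rho$ and $d_r$. The exponent $d_r$ is constant, or eventually linear, or has
maximal order $(j!\,r)^{1/j}$ for an integer $j\ge2$ which can be read off from
$\tau$. This extends Krattenthaler's theorem on $12\dots k$ to all patterns, and
it proves his conjecture on $23\dots k1$. For $r=1$ we give a formula for the
generating function. We also obtain the asymptotics for $123$-avoiding
permutations and all skew-indecomposable patterns.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_r(\tau;n)$ be the number of $132$-avoiding permutations of
$\{1,\dots,n\}$ with exactly $r$ occurrences of the pattern $\tau$, and let
$G_r(x)=\sum_na_r(\tau;n)x^n$. (Definitions are collected at the end of this
section.) Following work of Chow and West \cite{CW} and of Mansour and
Vainshtein \cite{MV1}, Krattenthaler \cite[Theorems~3 and~5]{Kr} computed $G_r$
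for $\tau=12\dots k$ by means of Dyck paths, and deduced that
\begin{equation}\label{eq:kr}
a_r(12\dots k;n)\sim\left(\frac{4\sin^2\frac{\pi}{k+1}}{k+1}\right)^{r+1}
\frac{n^r}{r!}\left(4\cos^2\frac{\pi}{k+1}\right)^{n-r}.
\end{equation}
For $\tau=23\dots k1$ he treated $r\le k-1$, and he conjectured
\cite[end of Sec.~3]{Kr} that the order of magnitude is
$(4\cos^2\frac{\pi}{k+1})^n$ for every $r$.

It is now known that $G_r$ is always rational. This is due to Mansour and
Vainshtein \cite{MV2} for $r=0$, and in general it follows from a theorem of
Albert and Atkinson \cite{AA}. Explicit results for $r\ge1$ seem to be confined
to special families of patterns; see the survey \cite{MV4}. In particular,
\cite[Sec.~3]{MV2} solves the case $r=1$ for decreasing patterns, two-layered
patterns and some wedge patterns, and leaves the general case open. (Without
the condition of avoiding $132$, the dependence of the asymptotics on $r$ is
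studied in \cite{CG,Wa}.)

The aim of this paper is to treat all patterns and all $r$. In Section~2 we
describe how a Dyck path can be enlarged without creating new occurrences of
$\tau$. In Section~3 this gives formulas for $G_1$ and $G_0$ as sums over
noncrossing sets of chords. Our main results are in Sections~4 and~5.
Theorem~\ref{thm:main} says that
\[
a_r(\tau;n)=C_rn^{d_r}\rho^{-n}\bigl(1+O(1/n)\bigr)\qquad(r\ge1),
\]
where $\rho$ is given by an equation which does not involve $r$, and $d_r$ is a
finite combinatorial maximum. Theorem~\ref{thm:growth} evaluates
$\max(d_1,\dots,d_r)$ for every $\tau$ and $r$. The behaviour $d_r=r$ in
\eqref{eq:kr} and the conjectured behaviour $d_r=0$ turn out to be the two ends
of an infinite scale, on which every order $r^{1/j}$ occurs. The conjecture
itself is a special case of Corollary~\ref{cor:two}. When $j\ge2$ we have no
closed formula for each individual $d_r$, and Theorem~\ref{thm:arith} shows that
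it can depend on the solvability of Diophantine equations.

In Section~6 we extend the analogue of \eqref{eq:kr} for $123$-avoiding
permutations \cite[Theorem~11]{Kr} from the pattern $(k-1)\dots1k$ to all
skew-indecomposable patterns. Skew-decomposable patterns in $123$-avoiding
permutations are not treated here. The facts on rational series which we need
are in an appendix.

\medskip
We close with the definitions. An \emph{occurrence} of $\tau$ in a permutation
$\pi$ is a subsequence of $\pi$ which is order-isomorphic to $\tau$. If there is
one, $\pi$ \emph{contains} $\tau$; otherwise it \emph{avoids} $\tau$. A
\emph{Dyck path} is a word with equally many up-steps $U$ and down-steps $D$, no
prefix of which has more $D$'s than $U$'s. It is \emph{prime} if it has the form
$UAD$ with a Dyck path $A$. Generating functions count Dyck paths by their
number of up-steps.

\section{Occurrences of a pattern in a Dyck path}

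A non-empty $132$-avoiding permutation has the form $\pi=\pi'n\pi''$, with all
entries of $\pi'$ larger than those of $\pi''$. The bijection $\Phi$ of
\cite[Sec.~2]{Kr} satisfies $\Phi(\pi)=U\Phi(\pi')D\Phi(\pi'')$. An \emph{arch}
is an up-step together with its matching down-step. Let the $i$-th entry of
$\pi$ correspond to the arch of the $i$-th down-step. By induction, two entries
form an increasing pair if the arch of the first lies beneath the arch of the
second, and otherwise the two arches lie side by side. Thus the occurrences of
$\tau$ in $\pi$ are the sets of arches of $\Phi(\pi)$ whose steps spell
$\Phi(\tau)$. This is the language of arch systems used by Albert and Bouvel
\cite{AB}.

Until Section~6 we identify permutations with their Dyck paths, and $\tau$ is a
fixed path with $k\ge2$ arches. ``Occurrence'' means occurrence of $\tau$; for
other paths we say \emph{copy}. The set of paths avoiding $t$ is $\Av(t)$.

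The \emph{points} of a path with $n$ arches are $0,1,\dots,2n$, the point $P$
being reached after $P$ steps. An arch \emph{covers} the points between its two
steps. The points covered by exactly the same arches form a \emph{row}, and the
uncovered points form the \emph{ground row}. A row with only one point is a
\emph{peak}. A \emph{span} is a pair $(P,Q)$, $P<Q$, of points of one row; we
identify it with the segment between them. Spans $(P,Q)$ and $(P',Q')$
\emph{cross} if $P<P'<Q<Q'$. Spans in different rows never cross.

Let $p_0<\dots<p_m$ be a row of $\tau$. The segment $t_i$ from $p_{i-1}$ to
$p_i$ is a prime, which we call a \emph{block}, \emph{adjacent} to $p_{i-1}$ and
$p_i$. The span $(p_a,p_b)$ is a \emph{chord} if $b-a\ge2$, except that
$(p_0,p_m)$ counts as a chord only in the ground row. For a point $p$ of $\tau$,
let $K_p$ be the set of paths which avoid the one or two blocks adjacent to $p$.
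For a peak, let $K_p$ consist of the empty path only. For example,
$4231=UD\,UUDD\,UD$ has the ground row $0,2,6,8$ and the chords
$(0,6),(2,8),(0,8)$, and each of its sets $K_p$ consists of the empty path.

Let $S$ be an occurrence in a path $\pi$. We write $S(u)$ and $S(t)$ for the
images of an arch $u$ and of a block $t$ of $\tau$. For a point $P$ of $\pi$,
let $S(P)$ be the number of steps of $S$ before $P$, which is a point of $\tau$.
The \emph{trace} of a span or arch of $\pi$ extending from $P$ to $Q$ is
$(S(P),S(Q))$. It is a span of $\tau$ or a single point. There are two
reversible \emph{moves} which turn $S$ into another occurrence.
\begin{enumerate}
\item[(M1)] Replace one arch $S(u)$ by an arch nested with it, all other arches
of $\tau$ keeping their images. An arch outside $S$ can be brought in like this
if and only if its trace is a peak, or a span which is not a chord.
\item[(M2)] For a block $t$, replace $S(t)$ by a copy of $t$ whose outer arch
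has as its trace the first or the last point of $t$.
\end{enumerate}

\begin{lemma}\label{lem:moves}
Any two occurrences $S,S'$ in a path are connected by moves.
\end{lemma}

\begin{proof}
We use induction on the size of the pattern, the empty pattern being trivial.
Let $\tau=UAD$. If the outer arches of $S$ and $S'$ lie side by side, use (M2).
Otherwise make both equal to the higher one by (M1), and apply the induction
hypothesis to $A$ beneath this arch.

Let $\tau=t_1\cdots t_m$ with $m\ge2$ primes, and let $i$ be least with
$S(t_i)\ne S'(t_i)$. By symmetry, assume that $S(t_i)$ ends no later than
$S'(t_i)$. Both copies then lie in the path formed by the arches to the right of
$S'(t_{i-1})$ and to the left of $S'(t_{i+1})$ (where these exist). The
induction hypothesis for $t_i$ in that path transforms $S'(t_i)$ into $S(t_i)$.
Now repeat with a larger $i$.
\end{proof}

An \emph{$r$-core} is a path with exactly $r\ge1$ occurrences in which every
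arch belongs to an occurrence. It has at most $rk$ arches. (Cores play the role
of the kernels in \cite{MV3}.) An \emph{extension} of a core $\kappa$ is
obtained by inserting new arches, and it is \emph{clean} if no new arch belongs
to an occurrence. Every path with exactly $r$ occurrences is, in a unique way, a
clean extension of an $r$-core.

A new arch is \emph{short} if both its steps are inserted at the same point of
$\kappa$. Otherwise it is \emph{long}, and it is inserted at the two ends of a
span. The spans so used do not cross. The short arches form Dyck paths, possibly
empty, between the other steps; we call these \emph{fillers}. At each point of
$\kappa$ the long down-steps precede the long up-steps. Hence an extension is
uniquely described by the following independent data:
\begin{itemize}
\item one filler for each point, placed between its long down-steps and its long
up-steps;
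\item a noncrossing set of spans, and for each of its members $(P,Q)$ a
\emph{collar}, consisting of $UA_1\cdots UA_h$ at $P$ and $B_hD\cdots B_1D$ at
$Q$, where $h\ge1$ and the $A_i,B_i$ are fillers.
\end{itemize}

In the next definitions $S$ ranges over the occurrences in $\kappa$. Put
$K_P=\bigcap_SK_{S(P)}$. A point $P$ is \emph{exposed} if there is no $S$ for
which an arch covering $P$ has a single point as its trace. A span is
\emph{free} if its trace is a chord for every $S$. The ends of a free span are
exposed.

\begin{lemma}\label{lem:clean}
Let $\kappa$ be a core. Its clean extensions have the following properties.
\begin{enumerate}
\item All fillers at $P$, including those in collars, lie in $K_P$.
\item If $P$ is covered by an arch $z$ of $\kappa$ whose trace for some $S$ is a
point $p$, then the filler $X$ of $P$ is empty or satisfies $UXD\in K_p$.
\item If a span carries a collar, then for each $S$ its trace is a chord or a
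point. If it is a point $p$, the collar spells a prime in $K_p$.
\end{enumerate}
Conversely, an extension is clean if it satisfies {\rm(1)}, has collars only on
free spans, and has non-empty fillers only at exposed points.
\end{lemma}

\begin{proof}
If (1) or (3) fails, then a move brings a new arch into an occurrence. In (2),
let $X$ be non-empty. By (1), $p$ is not a peak and no block adjacent to $p$ is
$UD$. A copy of such a block within $z$ and $X$ would therefore use a new arch,
and (M2) would apply.

For the converse, by Lemma~\ref{lem:moves} it suffices to show that no move
applied to an occurrence $S$ in $\kappa$ brings in a new arch. The trace of a
long arch is a chord, and the trace of a short arch is a point which is not a
peak. This excludes (M1). In (M2), let $z$ be the outer arch of the copy that is
brought in. Its trace is a point, so $z$ is not long, and by (1) it is not
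short. Thus $z$ belongs to $\kappa$ and covers no exposed point. Hence there is
no new arch beneath it.
\end{proof}

\section{The enumeration of $132$-avoiding permutations with at most one
occurrence of a pattern}

Let $f_p(x)$ be the generating function of $K_p$, and $g_p(x)$ that of the
primes in $K_p$. Since blocks are prime, a path lies in $K_p$ if and only if its
prime factors do. So $f_p=1/(1-g_p)$. These series are rational, and
Theorem~A2 gives a recursion for them.

\begin{theorem}\label{thm:one}
The generating function for the $132$-avoiding permutations with exactly one
occurrence of $\tau$ is
\begin{equation}\label{eq:one}
G_1(x)=x^k\prod_{p=0}^{2k}f_p\;\sum_E\prod_{(p,q)\in E}\frac{xf_pf_q}{1-xf_pf_q},
\end{equation}
where $E$ runs over the noncrossing sets of chords of $\tau$.
\end{theorem}

\begin{proof}
The only $1$-core is $\tau$. All its points are exposed, and each span is its
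own trace. By Lemma~\ref{lem:clean}, an extension is clean if and only if its
collars are on chords and its fillers at $p$ lie in $K_p$ for all $p$.
\end{proof}

The right-hand side of \eqref{eq:one} is a product over the rows. For example,
it equals $x^4(1+x)/(1-x)^2$ for $\tau=4231$.

For completeness we also treat $r=0$. The next formula solves the recursion in
\cite[Theorem~2.1]{MV2}. Its proof uses leftmost copies, as in \cite{AB}.

\begin{theorem}\label{thm:zero}
Let $\tau=t_1\cdots t_m$ be the factorization into primes, let $F_i$ be the
generating function of $\Av(t_i)$, and put $W_i=xF_i+1/F_i-1$. Then
\[
G_0(x)=\sum_{h=1}^mW_1\cdots W_{h-1}F_1\cdots F_h
\sum_E\prod_{(i,l)\in E}\frac{xF_iF_l}{1-xF_iF_l},
\]
where $E$ runs over the noncrossing sets of pairs $1\le i<l\le h$. For $m\ge2$,
let $\rho_0$ be the smallest positive root of the equations $xF_iF_l=1$, $i<l$,
and let $d_0+1$ be the largest size of a noncrossing set of pairs with this
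root. Then $a_0(\tau;n)=C_0n^{d_0}\rho_0^{-n}(1+O(1/n))$ with $C_0>0$.
\end{theorem}

\begin{proof}
Given a path avoiding $\tau$, choose arches $z_1,z_2,\dots$ as long as possible:
$z_i$ is the first to end among the outer arches of copies of $t_i$ to the right
of $z_{i-1}$. Suppose that $h-1$ arches are obtained, so that $h\le m$. The prime
with outer arch $z_i$ contains $t_i$, but its interior does not. Such primes
have the generating function $W_i$. The rest of the path consists of fillers and
collars at the $h$ points before, between and after these primes. The only
condition on them is that the fillers at the $i$-th point avoid $t_i$. This
gives the formula, and Fact~A1 gives the asymptotics.
\end{proof}

\section{The asymptotics for a prescribed number of occurrences}

Consider the equations
\begin{equation}\label{eq:rho}
g_p(x)=1\quad(p\text{ a point of }\tau,\ g_p\ne0),\qquad
xf_p(x)f_q(x)=1\quad((p,q)\text{ a chord}).
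\end{equation}
There is at least one of them, since either the ground row has a chord, or
$\tau$ is prime and $UD\in K_0$. By Fact~A1, each has exactly one positive root
within the disc of convergence of its left-hand side. Let $\rho$ be the smallest
of these roots. A point or chord of $\tau$ is \emph{critical} if the root of its
equation is $\rho$.

We shall use the following observation. If $K$ is an intersection of some of the
sets $K_q$, and $K\subsetneq K_p$, then $K$ misses a prime of $K_p$. Since
$g_p(\rho)\le1$, the generating function $f$ of $K$ satisfies
\begin{equation}\label{eq:strict}
f(\rho)<f_p(\rho)\le\infty.
\end{equation}

\begin{lemma}\label{lem:crit}
{\rm(1)} If $p$ is a critical point, then its row has no chord, and
$K_p=\Av(t)$ for each block $t$ adjacent to $p$.

{\rm(2)} If $t$ is a block and $K_p=\Av(t)$ for some $p$, then no point or chord
inside $t$ is critical.
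\end{lemma}

\begin{proof}
(1) Let the row be $p_0,\dots,p_m$. A peak is not critical. Neither is an end
$q$ of a chord, because $f_q(\rho)<\infty$. For $m\ge3$ every point of the row
is an end of a chord, so $m$ is $1$ or $2$. The assertion is now clear unless
$m=2$ and $p=p_1$. In that case $K_{p_1}=K_{p_0}\cap K_{p_2}$, and
\eqref{eq:strict} forces $K_{p_0}=K_{p_1}=K_{p_2}$. Thus $p_0$ is critical as
well, and the assertion follows.

(2) Let $t=UAD$, where we may assume that $A$ is non-empty. Then $g_p/x$ is the
generating function of $\Av(A)$, and its radius of convergence exceeds $\rho$.
The same holds for the paths with exactly one copy of $A$, since each arises
from a path in $\Av(A)$ by inserting one arch, which can be done in $O(n^2)$
ways. Up to a power of $x$, the factor of \eqref{eq:one} that belongs to the
rows inside $t$ counts some of these paths. So it is finite at $\rho$.
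\end{proof}

Now let $\kappa$ be a core, and let $S$ range over its occurrences. A point $P$
of $\kappa$ is \emph{steady} if $K_{S(P)}$ does not depend on $S$. It is
\emph{critical} if it is exposed and steady and $S(P)$ is always critical. A
span of $\kappa$ is \emph{critical} if its ends are steady and its trace is
always a critical chord. Put
\begin{multline*}
\delta(\kappa)=(\text{number of critical points})\\
+(\text{largest size of a noncrossing set of critical spans}).
\end{multline*}
For $\kappa=\tau$ the two meanings of ``critical'' agree, and
$\delta(\tau)\ge1$.

\begin{theorem}\label{thm:main}
Let $\tau$ be a $132$-avoiding pattern of length at least $2$, let $r\ge1$, and
let $d_r+1$ be the maximum of $\delta(\kappa)$ over the finitely many $r$-cores
$\kappa$. Then $d_r\ge d_1=\delta(\tau)-1$, and there is a constant $C_r>0$ such
that, as $n\to\infty$,
\[
a_r(\tau;n)=C_r\,n^{d_r}\rho^{-n}\left(1+O\left(\frac1n\right)\right).
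\]
\end{theorem}

\begin{proof}
We first construct an $r$-core $\kappa$ with $\delta(\kappa)\ge\delta(\tau)$.
Choose a block $u=UD$ of $\tau$. Replace it by $(UD)^r$ if it is the only block
of its row, and by $U^rD^r$ otherwise. There are $r$ obvious occurrences, each
using one of these $r$ arches. Take one of them. In the first case the trace of
an unused arch is a point to which $u$, and no other block, is adjacent. In the
second case it is the peak of $u$ or the span of $u$, and this span is not the
whole interior of an arch. In both cases a move can only exchange the image of
$u$. By Lemma~\ref{lem:moves}, $\kappa$ is an $r$-core. Each point $p$ of $\tau$
other than the peak of $u$ corresponds to an exposed point $P$ of $\kappa$ with
$S(P)=p$ for all $S$, and this correspondence preserves rows. Hence
$\delta(\kappa)\ge\delta(\tau)$.

Next, let $f_P$ be the generating function of $K_P$. By Lemma~\ref{lem:clean} we
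have, coefficientwise,
\begin{equation}\label{eq:upper}
G_r(x)\le\sum_\kappa x^{|\kappa|}\prod_Ph_P\sum_E\prod_{e\in E}h_e.
\end{equation}
Here $\kappa$ runs over the $r$-cores, $|\kappa|$ is its number of arches, $P$
runs over its points, and $E$ over its noncrossing sets of spans. For exposed
points and free spans the factors are
\[
h_P=f_P,\qquad h_{(P,Q)}=\frac{xf_Pf_Q}{1-xf_Pf_Q}.
\]
For the other points and spans they are $h_P=1+g_p/x$ and $h_e=2xg_p'$, with
suitable points $p$ of $\tau$. The last bound holds because a collar with $n$
arches is determined by the prime which it spells and by the point, one of fewer
than $2n$, at which its two halves meet.

The factors $1+g_p/x$ and $2xg_p'$ are finite at $\rho$. So are the factors of
exposed points and free spans which are not critical: this follows from
\eqref{eq:strict} if steadiness fails, and from the definition of $\rho$
otherwise. The factor of a critical point or span has a simple pole at $\rho$.
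Thus $G_r(x)=O((\rho-x)^{-d_r-1})$ as $x\uparrow\rho$.

Conversely, choose $\kappa$ and a noncrossing set $E$ of critical spans which
attain $\delta(\kappa)=d_r+1$. The last part of Lemma~\ref{lem:clean} gives
\[
G_r(x)\ge x^{|\kappa|}\prod_{P\text{ critical}}h_P\prod_{e\in E}h_e.
\]
Hence the rational function $G_r$ has radius of convergence $\rho$, and a pole
of order $d_r+1$ there. By Theorem~A2 it has no other pole of modulus $\rho$.
\end{proof}

\begin{remark}
The restriction $r\ge1$ is necessary. For $\tau=4231$ we have $\rho=1$, whereas
$a_0(\tau;n)$ has the order $n2^n$ by Theorem~\ref{thm:zero}.
\end{remark}

\section{The dependence of the exponent on the number of occurrences}

Consecutive points $p_a,\dots,p_b$ of a row of $\tau$, with $a<b$, form a
\emph{critical run} $R$ of \emph{length} $j(R)=b-a$ if
\begin{enumerate}
\item[(R1)] the blocks $t_{a+1},\dots,t_b$ all equal the same prime $t$, and $t$
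contains neither $t_a$ nor $t_{b+1}$ (where these exist);
\item[(R2)] $K_{p_a}=\dots=K_{p_b}$;
\item[(R3)] either $p_a,\dots,p_b$ are critical, or there is a point $q$ which
is joined to each of them by a critical chord.
\end{enumerate}
The number $\delta(\tau)$ is a sum of contributions of the rows. Let
$\gamma(R)$ be the total contribution of the rows inside $t_{a+1},\dots,t_b$. If
$j(R)\ge2$, then $K_{p_{a+1}}=\Av(t)$, so $\gamma(R)=0$ by
Lemma~\ref{lem:crit}(2).

\begin{theorem}\label{thm:growth}
For every $r\ge1$,
\begin{equation}\label{eq:growth}
\max(d_1,\dots,d_r)=d_1+\max\left(\{0\}\cup
\left\{s-\gamma(R):\binom{j(R)+s}{s}\le r\right\}\right),
\end{equation}
where $R$ runs over the critical runs and $s$ over the nonnegative integers.
Moreover, exactly one of the following holds.
\begin{enumerate}
\item There is no critical run. Then $d_r=d_1$ for all $r\ge1$.
\item There is a critical run of length $1$. Let $\gamma$ be the least value of
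$\gamma(R)$ for such runs. Then $d_r=d_1+r-1-\gamma$ for all large $r$, and for
all $r\ge1$ if $\gamma=0$.
\item The shortest critical run has length $j\ge2$. Then
\[
d_1\le d_r\le d_1+\max\left\{s:\binom{j+s}{j}\le r\right\},
\]
with equality on the right whenever $r$ has the form $\binom{j+s}{j}$. In
particular, $\limsup d_r/r^{1/j}=(j!)^{1/j}$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:growth} is the exact exponent for the permutations with at least
one and at most $r$ occurrences. The proof needs three lemmas, the first of
which gives the lower bound.

\begin{lemma}\label{lem:lower}
If $R$ is a critical run of length $j$ and $r=\binom{j+s}{j}$, then
$d_r\ge d_1+s-\gamma(R)$.
\end{lemma}

\begin{proof}
Let $\kappa$ arise from $\tau$ by replacing the segment $t^j$ of the run by
$t^{j+s}$. Choosing $j$ of these primes gives $r$ occurrences. For each of them,
the traces of the unused arches are points of the run. So (M1) does not apply,
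and by (R1) the move (M2) can only exchange one of the chosen primes for
another. By Lemma~\ref{lem:moves}, $\kappa$ is an $r$-core.

The $j+s+1$ points before, between and after these primes are exposed, their
images lie in the run, and they are steady by (R2). The points $p_a$, $p_b$ and
the points of $\tau$ outside the segment $t^j$ correspond to exposed points with
constant image. If $p_a,\dots,p_b$ are critical, we conclude that
$\delta(\kappa)\ge\delta(\tau)+s-\gamma(R)$.

In the other case of (R3) we claim that the $j+1$ chords from $q$ to the run lie
in a noncrossing set of critical chords of maximum size. No other member of such
a set ends at $p_i$ with $a<i<b$, as it would cross the chord from $q$ to
$p_{i-1}$ or to $p_{i+1}$. So in $\kappa$ the $j+1$ chords can be replaced by
$j+s+1$ critical spans, and the same inequality follows.

For the claim it suffices to show that, within one row, all inclusion-maximal
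noncrossing sets of at least two critical chords have the same size. Regard the
points of the row as the vertices of a convex polygon; there are at least four
of them. Pairs which are not chords are sides of this polygon, so they cross
nothing and form no triangle. Put $y_p=\sqrt\rho\,f_p(\rho)$. A chord $(p,q)$
satisfies $y_py_q\le1$, with equality if and only if it is critical. Let $Y$ be
the largest $y_p$ in the row.

If $Y\le1$, the critical chords are all chords between points with $y_p=1$. A
maximal set, together with the non-chords between these points, is the edge set
of a triangulation of their convex hull. This determines its size.

If $Y>1$ is attained at two points $h,h'$, then they do not form a chord. Every
other point $p$ forms a chord with one of them, so $y_p\le1/Y$. The critical
chords are the chords between $\{h,h'\}$ and $X=\{p:y_p=1/Y\}$. A maximal set,
together with the non-chords between $\{h,h'\}$ and $X$, is a maximal
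noncrossing subgraph of the complete bipartite graph. It has $|X|+1$ edges.

If $Y>1$ is attained only at $h$, then a critical chord $(p,q)$ which misses $h$
satisfies $y_hy_p>1$ and $y_hy_q>1$. So it joins the two neighbours of $h$, and
it crosses every chord at $h$. The only maximal set with at least two elements
is therefore the set of all critical chords at $h$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $P$ be a critical point of a core, or an end of a critical span. Then the
row of $S(P)$ does not depend on the occurrence $S$.
\end{lemma}

\begin{proof}
Otherwise there are occurrences $S,S'$ and an arch $u$ of $\tau$ such that
exactly one of $S(u),S'(u)$ covers $P$. Take an outermost such $u$, and let
$S'(u)$ be the one that covers $P$. Let $u$ be the outer arch of the block $t_i$
in a row with blocks $t_1,\dots,t_m$. If there is an arch $v$ directly above
$u$, then $S(v)$ and $S'(v)$ both cover $P$, so they are nested or equal.

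Suppose that $S(u)$ and $S'(u)$ lie side by side, say with $S(u)$ on the left.
Then $S(t_1),\dots,S(t_i),S'(t_{i+1}),\dots,S'(t_m)$ form a copy of
$t_1\cdots t_m$. If $v$ exists, complete this copy to an occurrence by the
remaining arches of whichever of $S,S'$ has the higher image of $v$. For the
resulting occurrence the trace of $S'(u)$ is a point. This is impossible, since
$P$ is exposed.

Hence $S(u)$ lies beneath $S'(u)$, and by symmetry we may assume that $P$ is to
the left of $S(u)$. Let $S_1$ be $S'$ with $S'(t_i)$ replaced by $S(t_i)$. Let
$S_2$ be $S_1$ with $S(u)$ replaced by $S'(u)$. If $p$ is the first point of
$t_i$, then $S_1(P)=p$ and $S_2(P)=p+1$. A span with end $P$ lies beneath
$S'(u)$, so its trace for $S_1$ is $p$ or the span of $t_i$, and not a chord.
Thus $P$ is a critical point. By steadiness and Lemma~\ref{lem:crit}(1),
$K_{p+1}=K_p=\Av(t_i)$. The point $p+1$ is critical, hence not a peak, and the
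block starting there lies in $\Av(t_i)$ but not in $K_{p+1}$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\kappa$ be an $r$-core with $\delta(\kappa)>\delta(\tau)$. Then there are a
critical run $R$ and an integer $s\ge1$ such that
\[
\delta(\kappa)\le\delta(\tau)+s-\gamma(R)\qquad\text{and}\qquad
r\ge\binom{j(R)+s}{s}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: cells.} Fix a largest noncrossing set of critical spans. Its
members and the critical points of $\kappa$ will be called \emph{marks}. By
Lemma~\ref{lem:row}, each mark is \emph{attached} to one row of $\tau$. By
Lemma~\ref{lem:crit}(1), the marks attached to a given row are all points or all
spans. For each row we define segments of $\kappa$, called its \emph{cells},
using only the marks attached to that row. If these are points, the cells are
the segments between consecutive marks. If they are spans, consider each mark
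$(P,Q)$ which has exactly one maximal mark $(P',Q')$ strictly inside it. Choose
a non-empty one of the segments $[P,P']$, $[Q',Q]$ as a cell, with \emph{outer
span} $(P,Q)$ and \emph{inner span} $(P',Q')$. The outer span is the smallest
mark of the row that contains any given step of the cell. In either case, two
cells of one row have no common step.

For an occurrence $S$, a cell $[P,P']$ \emph{holds} the blocks of its row
between $S(P)$ and $S(P')$. It is \emph{vacant at $p$} if $S(P)=S(P')=p$.
Consider the marks with a given image or trace. If they are points, they are
consecutive. If they are spans, they form a chain, and each member other than
the largest is the only maximal mark inside the next one, because every marked
span contains steps of $S$. So any two successive members bound a vacant cell.
Therefore
\begin{equation}\label{eq:cells}
\delta(\kappa)\le\#\{\text{images and traces of marks}\}
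+\#\{\text{vacant cells}\}.
\end{equation}
The first set consists of critical points and noncrossing critical chords, so it
has at most $\delta(\tau)$ elements. Hence every occurrence has a vacant cell.
From now on, let $S$ have the least possible number $s\ge1$ of vacant cells.

When a block $t$ is moved by (M2), the old and new images of its outer arch
cover no common point. Together with Lemma~\ref{lem:row}, this shows:
\begin{itemize}
\item[$(*)$] If $t$ can be moved by (M2), then no mark is attached to a row
inside $t$. Hence the move does not change which cell holds any block other than
$t$.
\end{itemize}

\emph{Step 2: each vacant cell yields a critical run.} Let $c=[P,P']$ be vacant
at $p$. Since $\kappa$ is a core, $c$ contains a step of some occurrence $S'$.
For $S'$ it holds the block starting at $S'(P)$, and this block is not in
$K_{S'(P)}=K_p$. So $c$ contains a copy of a block adjacent to $p$. Let $t$ be a
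smallest such block. Then every path properly contained in $t$ lies in $K_p$.
Let $t_{a+1},\dots,t_b$ be the maximal sequence of consecutive equal blocks
which includes $t$. We show that $R(c)=(p_a,\dots,p_b)$ is a critical run.

If $p=p_i$, put $S_i=S$ and $c_i=c$. If $i<b$, move $t_{i+1}$ into $c_i$ to
obtain $S_{i+1}$. The cell $c_i$ is no longer vacant. By $(*)$ and the
minimality of $s$, the block $t_{i+1}$ was the only block held by some cell
$c_{i+1}$. This cell contains a copy of $t$ and is now vacant at $p_{i+1}$, and
$S_{i+1}$ again has $s$ vacant cells. Continue in this way to the right, and
likewise to the left. We obtain occurrences $S_a,\dots,S_b$ and cells
$c_a,\dots,c_b$, where $c_i$ is vacant at $p_i$ for $S_i$. The occurrences $S_i$
and $S_{i+1}$ differ only in the block $t_{i+1}$, which is held by $c_{i+1}$ in
the first and by $c_i$ in the second.

The left end of $c_{i+1}$ is steady and has the images $p_i$ and $p_{i+1}$,
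which proves (R2). The blocks $t_a$ and $t_{b+1}$ differ from $t$, and by (R2)
they are not in $K_p$. This proves (R1). If the marks of the row are points,
then $p_a,\dots,p_b$ are images of marks, and (R3) holds.

Suppose that the marks are spans, and let $e_i$ be the inner span of $c_i$. Its
trace for $S_i$ is a critical chord from $p_i$ to some point $q_i$. We claim
that no $q_i$ is among $p_{a-1},\dots,p_{b+1}$. Take a counterexample with $e_i$
minimal under inclusion, say with $q_i>p_i$. A chord extends over at least two
blocks, so $i<b$. The copy $S_i(t_{i+1})$ lies both in $e_i$ and in $c_{i+1}$.
Thus $e_i$ contains the outer span of $c_{i+1}$, and $e_{i+1}\subsetneq e_i$. In
passing to $S_{i+1}$ this block is moved out of $e_i$. So the trace of $e_{i+1}$
for $S_{i+1}$ lies between $p_{i+1}$ and $q_i$, and $i+1$ is a smaller
counterexample. The case $q_i<p_i$ is symmetric, and the claim is proved.

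Now let $q=q_a$ if $a=0$, and $q=q_b$ otherwise. Then $q$ forms a chord with
each of $p_a,\dots,p_b$. Indeed, these spans extend over at least two blocks,
and if one of them is $(p_0,p_m)$, then it is the chord from which $q$ was
obtained. By (R2) all these chords are critical, which proves (R3).

\emph{Step 3: counting occurrences.} Let $R$ be a shortest one of the runs
$R(c)$, and let $j$ be its length. Each of its blocks was moved in Step~2. So
$(*)$ and \eqref{eq:cells} give $\delta(\kappa)\le\delta(\tau)-\gamma(R)+s$.

Moving a block into one vacant cell of $S$ leaves the other vacant cells vacant.
Hence $r\ge s+1$, which settles the case $j=1$.

Let $j\ge2$, and let $R_1,R_2,\dots$ be the distinct runs $R(c)$. Suppose that
$R_\nu$ has length $j_\nu\ge j$ and comes from $s_\nu$ vacant cells. At all
points $p$ of such a run we have $K_p=\Av(t)$, where $t$ is its block. Two runs
with a common point would thus have the same block, and would coincide by
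maximality. By $(*)$, no run lies inside a block of another. So the runs occupy
disjoint segments of $\tau$. Between the steps of $S$ that precede $R_\nu$ and
those that follow it, $\kappa$ contains $j_\nu+s_\nu$ copies of the block of
$R_\nu$ side by side: those of $S$, and one in each of the $s_\nu$ cells. Any
$j_\nu$ of them may be used, independently for each $\nu$. Therefore
\[
r\ge\prod_\nu\binom{j_\nu+s_\nu}{j_\nu}
\ge\prod_{i=1}^j\prod_\nu\left(1+\frac{s_\nu}{i}\right)
\ge\prod_{i=1}^j\left(1+\frac si\right)=\binom{j+s}{j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give \eqref{eq:growth}. Together with
$d_r\ge d_1$ they also give (1) and (3). In case (2), Lemma~\ref{lem:lower}
applies to every $r$, with $s=r-1$. Longer runs contribute at most $r-1$, and
only $O(\sqrt r)$, to the maximum in \eqref{eq:growth}.
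\end{proof}

As a first application we prove the conjecture from \cite{Kr}, for a larger
family of patterns. The prime factors of a path correspond to the right-to-left
maxima of the permutation.

\begin{corollary}\label{cor:two}
Let $\tau=t_1t_2$ have exactly two prime factors, and let $F_i$ be the
generating function of $\Av(t_i)$. Then for every $r\ge0$ we have
$a_r(\tau;n)\sim C_r\rho^{-n}$ with $C_r>0$, where $\rho$ is the smallest
positive root of $xF_1F_2=1$. In particular, for $k\ge2$,
\[
a_r(23\dots k1;n)\sim C_r\left(4\cos^2\frac{\pi}{k+1}\right)^n.
\]
\end{corollary}

\begin{proof}
For $r=0$ use Theorem~\ref{thm:zero}. The ground row has one chord, whose ends
have the sets $\Av(t_1)$ and $\Av(t_2)$. By Lemma~\ref{lem:crit}, no point and
no other chord is critical. So $d_1=0$, there is no critical run, and
Theorems~\ref{thm:main} and~\ref{thm:growth} apply. For $23\dots k1$ we have
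$t_1=U^{k-1}D^{k-1}$ and $F_2=1$. Then $1/(1-xF_1)$ is the generating function
of $\Av(U^kD^k)$, and the value of $\rho$ follows from \eqref{eq:kr} with $r=0$.
\end{proof}

\begin{remark}
Every $j\ge1$ occurs in Theorem~\ref{thm:growth}. Let $t=U^hD^h$ with $h\ge1$,
and let $\tau=t^j\,UtD\,t^j$. All points of the ground row have $K_p=\Av(t)$.
The other rows have no chords, and their sets $K_p$ are contained in $\Av(t)$.
So precisely the chords of the ground row are critical, and $d_1=2j-1$. There
are two critical runs, both of length $j$ and with $\gamma(R)=0$. Thus
$d_r=2j-1+s$ for $r=\binom{j+s}{j}$. For instance, $a_r(4231;n)\sim C_rn^r$ for
all $r\ge1$.
\end{remark}

In case (3) of Theorem~\ref{thm:growth}, the upper bound need not be attained
for the remaining values of $r$. Write $e_2(w_1,\dots,w_N)=\sum_{i<l}w_iw_l$.

\begin{theorem}\label{thm:arith}
For $\tau=956723481$ and $r\ge1$ we have $a_r(\tau;n)\sim C_rn^{d_r}2^n$, where
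$d_r$ is the largest $N$ such that $e_2(w_1,\dots,w_N)$ divides $r$ for some
positive integers $w_1,\dots,w_N$. The sequence $d_1,d_2,\dots$ begins with
$2,2,3,2,3,4,3,3,4,5$.
\end{theorem}

\begin{proof}
Here $\tau=UD\cdot UttD\cdot UD$ with $t=U^3D^3$. Let $v$ be the outer arch of
the middle factor. The three points directly beneath $v$ have $g_p=x/(1-x)$, and
all other equations \eqref{eq:rho} read $x=1$. So $\rho=1/2$, and only these
three points are critical. With $y_i=UU(UD)^{w_i}DD$ and $N\ge2$, the path
$U^cD^c\cdot Uy_1\cdots y_ND\cdot UD$ is a core with $c\,e_2(w_1,\dots,w_N)$
occurrences and $N+1$ critical points. This gives the lower bound for $d_r$.

Conversely, take an $r$-core with $d_r+1$ critical points. In every occurrence,
the image of $v$ covers all these points, and no other arch covers any of them.
So they lie in one row, directly beneath an arch $z$ which is an image of $v$.
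Let $y_1,\dots,y_N$ be the prime factors of the interior of $z$; then
$N\ge d_r$. In every occurrence at least one of the two copies of $t$ lies
beneath $z$, since the critical points are exposed. In fact both do, for
otherwise $z$ could replace the outer arch of a copy of $t$. They lie in
different $y_i$, for otherwise the outer arch of some $y_i$ could replace the
image of $v$. As we are in a core, each $y_i$ contains a number $w_i\ge1$ of
copies of $t$. The number of ways to complete two such copies to an occurrence
does not depend on the copies. Hence $e_2(w_1,\dots,w_N)$ divides $r$.
\end{proof}

\section{Skew-indecomposable patterns and $123$-avoiding permutations}

A non-empty permutation is \emph{skew-indecomposable} if it has no factorization
$\pi'\pi''$ into non-empty words with all entries of $\pi'$ larger than those of
$\pi''$. Equivalently, the graph of its increasing pairs is connected. Every
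permutation factors uniquely into skew-indecomposable \emph{components}. The
patterns $12\dots k$ and $(k-1)\dots1k$ are skew-indecomposable. For all such
patterns the constant can be given as well, in both classes of permutations. The
argument is the supercritical sequence schema \cite[Sec.~V.2]{FS}, which B\'ona
\cite{Bo} applied to the components of pattern-avoiding permutations.

\begin{theorem}
Let $\sigma$ be $132$ or $123$, and let $\tau$ be a $\sigma$-avoiding
skew-indecomposable pattern of length at least $3$. Let $T_r(x)$ count the
skew-indecomposable $\sigma$-avoiding permutations with exactly $r$ occurrences
of $\tau$, and let $\rho$ be the smallest positive root of $T_0(x)=1$. Then, for
every $r\ge0$, the number of $\sigma$-avoiding permutations of $\{1,\dots,n\}$
with exactly $r$ occurrences of $\tau$ is
\[
\frac{T_1(\rho)^r}{(\rho\,T_0'(\rho))^{r+1}}\,\frac{n^r}{r!}\,\rho^{-n}
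\left(1+O\left(\frac1n\right)\right).
\]
\end{theorem}

\begin{proof}
An occurrence of $\sigma$ or $\tau$ lies within one component. So the generating
function in question is the coefficient of $y^r$ in $1/(1-\sum_iT_iy^i)$. It
equals $T_1^r/(1-T_0)^{r+1}$ plus lower powers of $1/(1-T_0)$, multiplied by
polynomials in $T_1,\dots,T_r$. By Theorem~A2 or~A3, $T_0$ is rational, so
Fact~A1 applies to it. Moreover $\rho<1$, since $T_0=x+x^2+\cdots$, and
$T_1\ne0$, since it counts $\tau$. It remains to show that each $T_r$ has radius
of convergence larger than $\rho$.

If $\sigma=132$, a permutation counted by $T_r$ ends with its largest entry.
Deleting from each occurrence one entry other than this one leaves a permutation
counted by $T_0$. At most $r$ entries are deleted, and they can be reinserted in
$O(n^{2r})$ ways. This proves the assertion.

Let $\sigma=123$. Delete an entry $e$ from a skew-indecomposable permutation,
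and suppose that at least three components remain. The entry $e$ forms
increasing pairs with an entry of the first component and with an entry of the
last one. It is to the left of and below both, or to the right of and above
both. So it is in the same position relative to all intermediate components.
These therefore have no increasing pair, and are single entries. Thus a deletion
raises the number of components of length greater than $1$ by at most one.
Deleting an entry from each of the $r$ occurrences leaves a permutation which
avoids $\tau$ and has at most $r+1$ such components. The generating function of
these permutations is dominated by $\sum_{i\le r+1}T_0^i/(1-x)^{i+1}$, whose
radius of convergence exceeds $\rho$. Reinsertion again costs a factor
$O(n^{2r})$.
\end{proof}

\section*{Appendix. Rational generating functions and their dominant poles}

Call a power series \emph{tame} if it is rational, has nonnegative coefficients,
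and is either a polynomial or has only one pole of smallest modulus. By
Pringsheim's theorem this pole is the radius of convergence. If it is located at
$\rho$ and has order $d+1$, then partial fractions show that the $n$-th
coefficient is $Cn^d\rho^{-n}(1+O(1/n))$ with $C>0$. The following is standard
(cf.\ \cite[Sec.~V.2]{FS}).

\begin{factA}
Sums and products of tame series are tame. If $B$ is rational with nonnegative
coefficients and $B(0)>0$, then $xB(x)=1$ has exactly one positive root $\rho$
in the open disc of convergence of $B$, and $1/(1-xB)$ is tame with a simple
pole at $\rho$.
\end{factA}

Indeed, $xB(x)$ increases to infinity on its interval of convergence. Since its
linear coefficient is positive, it takes the value $1$ in $|x|\le\rho$ only at
$x=\rho$.

The rationality in the next theorem is due to Albert and Atkinson \cite{AA}. We
include a proof because we need the statement on the poles. The idea of
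recording finitely many properties at once is that of \cite{BHV}.

\begin{theoremA}
The series $G_r$, $r\ge0$, is tame. So is the generating function of the Dyck
paths which avoid a given non-empty finite set of paths.
\end{theoremA}

\begin{proof}
Let $\mathcal P$ be the set of paths with at most $N$ arches. The \emph{type} of
a path is the set of members of $\mathcal P$ which it contains. We show by
induction that the generating function $H_X$ of the paths of type
$X\ne\mathcal P$ is tame.

The type of $U\alpha D\beta$ depends only on the types $Y,Z$ of $\alpha,\beta$;
denote it by $Y*Z$. This operation is monotone, and $Y*Z\supseteq Y\cup Z$. If
$X*X=X$, then induction on the size of a path shows that $X=\mathcal P$. For
$X\ne\mathcal P$ we therefore have $H_X=C+xBH_X$, where
\[
B=\sum_{Y*X=X}H_Y+\sum_{X*Z=X}H_Z,\qquad C=H_X(0)+x\sum_{Y*Z=X}H_YH_Z,
\]
and all sums are over types $Y,Z\subsetneq X$. If $B\ne0$, then by monotonicity
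the type of the empty path contributes to $B$, so $B(0)>0$. Fact~A1 completes
the induction.

A path has at least $i$ occurrences of $\tau$ if and only if it contains a path
with at most $ik$ arches that has at least $i$ occurrences. Hence, for
$N=(r+1)k$, the series $G_r$ is a sum of series $H_X$ with $X\ne\mathcal P$. The
second assertion follows in the same way.
\end{proof}

Reversing permutations turns the last result into one on $123$-avoiding
permutations, which is the form used in Section~6.

\begin{theoremB}[Albert, Brignall, Ru\v{s}kuc and Vatter
{\cite[Theorem~1.1]{ABRV}}]
Every proper subclass of the $321$-avoiding permutations which is defined by
finitely many forbidden patterns has a rational generating function.
\end{theoremB}

\begin{thebibliography}{99}

\bibitem{AA} M. H. Albert and M. D. Atkinson, \emph{Simple permutations and
pattern restricted permutations}, Discrete Math. \textbf{300} (2005), 1--15.

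\bibitem{AB} M. H. Albert and M. Bouvel, \emph{A general theory of
Wilf-equivalence for Catalan structures}, arXiv:1407.8261.

\bibitem{ABRV} M. H. Albert, R. Brignall, N. Ru\v{s}kuc and V. Vatter,
\emph{Rationality for subclasses of $321$-avoiding permutations}, European J.
Combin. \textbf{78} (2019), 44--72; arXiv:1602.00672.

\bibitem{Bo} M. B\'ona, \emph{Most principal permutation classes have
nonrational generating functions}, arXiv:1901.08506.

\bibitem{BHV} R. Brignall, S. Huczynska and V. Vatter, \emph{Simple permutations
and algebraic generating functions}, J. Combin. Theory Ser. A \textbf{115}
(2008), 423--441.

\bibitem{CW} T. Chow and J. West, \emph{Forbidden subsequences and Chebyshev
polynomials}, Discrete Math. \textbf{204} (1999), 119--128.

\bibitem{CG} A. R. Conway and A. J. Guttmann, \emph{Counting occurrences of
patterns in permutations}, Electron. J. Combin. \textbf{32}(1) (2025), \#P1.3.

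\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics},
Cambridge University Press, 2009.

\bibitem{Kr} C. Krattenthaler, \emph{Permutations with restricted patterns and
Dyck paths}, Adv. in Appl. Math. \textbf{27} (2001), 510--530. (Numbering as in
the arXiv version.)

\bibitem{MV1} T. Mansour and A. Vainshtein, \emph{Restricted permutations,
continued fractions, and Chebyshev polynomials}, Electron. J. Combin.
\textbf{7} (2000), \#R17.

\bibitem{MV2} T. Mansour and A. Vainshtein, \emph{Restricted $132$-avoiding
permutations}, Adv. in Appl. Math. \textbf{26} (2001), 258--269;
arXiv:math/0010047.

\bibitem{MV3} T. Mansour and A. Vainshtein, \emph{Counting occurrences of $132$
in a permutation}, Adv. in Appl. Math. \textbf{28} (2002), 185--195.

\bibitem{MV4} T. Mansour and A. Vainshtein, \emph{Restricted permutations and
Chebyshev polynomials}, S\'em. Lothar. Combin. \textbf{47} (2002), B47c;
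arXiv:math/0011127.

\bibitem{Wa} M. Waite, \emph{Permutations with a fixed number of occurrences of
a pattern: a case generalizing $231$}, arXiv:2603.21625.

\end{thebibliography}

\end{document}
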